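\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}

\title[Kontsevich trees and the Karasev--Maslov groupoid]
{Kontsevich Trees and the Karasev--Maslov Groupoid: A Short Proof of Dherin's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dherin showed that the tree part of the Kontsevich star product converges for a class of
analytic Poisson structures, and that its sum generates the local symplectic groupoid of
Karasev and Maslov. We give a short proof of both statements, valid for every real analytic
Poisson structure. The weights are bounded by using the base angles of a triangle as
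coordinates. Karasev's averaging formula is obtained by differentiating one scalar identity.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\alpha$ be a Poisson structure on an open set $U\subset\R^d$, for instance a chart of a
Poisson manifold. Cattaneo, Dherin and Felder \cite{CDF} extracted from the Kontsevich star
product \cite{Kon} the {\bf universal generating function}
\begin{equation}\label{series}
S_\epsilon(p_1,p_2,x)=(p_1+p_2)x+\sum_{n=1}^\infty\frac{\epsilon^n}{n!}
\sum_{\Gamma\in T_{n,2}}W_\Gamma\hat B_\Gamma(p_1,p_2,x),
\end{equation}
where $x\in U$, $p_1,p_2\in(\R^d)^*$, and $\Gamma$ runs over the Kontsevich trees. They proved
that this formal series defines a formal symplectic groupoid, with source and target
\begin{equation}\label{st}
s(p,q)=\nabla_{p_2}S_\epsilon(p,0,q),\qquad t(p,q)=\nabla_{p_1}S_\epsilon(0,p,q).
\end{equation}
Dherin \cite{D} then proved that the series converges under a growth condition on the
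derivatives of $\alpha$, and he identified the groupoid with that of Karasev and Maslov
\cite{Kar,KM}. We prove his theorem in the following form. Covectors are measured in the norm
$\|p\|=d\sum_j|p_j|$.

\begin{Theorem}\label{main}
Let $\alpha$ be a real analytic Poisson structure on $U$, and let $M$ be a positive function
such that, for all $i,j$ and all multi-indices $\beta$,
\begin{equation}\label{hyp}
|\partial^\beta\alpha^{ij}(x)|\leq|\beta|!\,M(x)^{|\beta|+1}.
\end{equation}
Then the series \eqref{series} is absolutely convergent when $\epsilon\in[0,1)$ and
$$\|p_1\|,\|p_2\|\leq\frac1{16M(x)^2}.$$
Its sum is a generating function. Near the zero section, all the structure maps it induces are
equal to those of the Karasev--Maslov groupoid of $B=2\epsilon\alpha$. For small $p$, a
solution of $\dot X=B(X)p$ satisfies $X(0)=s(p,q)$ and $X(1)=t(p,q)$, where
$$q=\int_0^1X(\tau)\,d\tau=\nabla_{p_2}S_\epsilon(-p,p,X(0))=\nabla_{p_1}S_\epsilon(p,-p,X(1)).$$
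\end{Theorem}

The Theorem is the union of Propositions \ref{convergence}, \ref{endpoints} and \ref{product}.
By Cauchy's inequalities, every analytic $\alpha$ admits a function $M$. Theorem 1 of \cite{D}
assumes more, namely \eqref{hyp} without the factorial,\footnote{That assumption implies
analyticity, even if $M$ is not supposed to be locally bounded. A smooth function on an interval
is analytic if the radii of convergence of its Taylor series have a positive lower bound
\cite{Boas}. Here all the radii are infinite. So $\alpha$ is analytic on each segment, and it
equals its Taylor series at $x$ on any ball in $U$ centered at $x$.}
and has the smaller radius $1/(64eM^2)$. It writes the differential equation with $\alpha$ in
place of $B$, which is the case $\epsilon=1/2$; the factor $2\epsilon$ appears in Section 4 there.

The norm is not specified in \cite{D}, and it matters. If the hypothesis is read as a bound on
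the derivatives of $\alpha$ as multilinear forms, our proof works for any norm, with no factor
$d$ (Remark \ref{norms}). If it is read componentwise, a factor of order $d$ is necessary: for
the usual $\ell^1$, $\ell^2$ and $\ell^\infty$ norms, the radius $1/(64eM^2)$ is too large in
high dimension (Example \ref{dimension}).

As in \cite{D}, and in \cite{ADS} for linear Poisson structures, we estimate separately the
weights, the symbols and the number of graphs. Those papers obtain $|W_\Gamma|\leq4^n$ by
counting the configurations with prescribed angles, through an induction on trees with
hyperbolas in \cite{D} and through a system of quadrics in \cite{ADS}. We integrate out the
vertices one by one, a device used by Kathotia \cite{Kat} to compute particular weights. The
fact that two angles of a triangle add up to less than $\pi$ then gives $|W_\Gamma|\leq2^{-n}$.

The comparison in \cite{D} relies on Karasev's theorem relating two solutions of the Lie system
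through their exponential maps, and on his computation of one of these maps. A further argument
shows that the resulting symplectomorphism is the identity. We need none of these three steps.
We keep Dherin's observation that $p$ moves on a straight line along a certain Hamiltonian flow,
and we notice that the other Hamilton equation reads $\frac d{d\tau}(\tau q)=X(\tau)$. This is
Karasev's definition of the source.

The comparison has since been studied from the opposite side. Cabrera and Dherin \cite{CD}
expand Karasev's source map over rooted trees and identify the coefficients with Kontsevich
weights. Cabrera \cite{Cab} constructs a generating function of Karasev's groupoid for any
smooth Poisson structure and shows that its Taylor series is \eqref{series}. We do not use these
results. The only theorem about $S_\epsilon$ that we assume is its formal associativity
\cite{CDF}, which is also the starting point of \cite{D}.

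\subsection*{Organization of the article}
Section \ref{KM} recalls the groupoid of Karasev and Maslov. Section \ref{GF} recalls generating
functions and derives the identities we need. Section \ref{Univ} contains the proof of
convergence, and Section \ref{Comp} the comparison.

\section{The local symplectic groupoid of Karasev and Maslov}\label{KM}

We write $(p,q)$ for the points of $T^*U$ and put $\omega=dp\wedge dq$. The flow of a
Hamiltonian $H$ is given by $\dot p=\nabla_qH$, $\dot q=-\nabla_pH$. Along it, a function $F$
satisfies
$$\dot F=\{F,H\}:=\nabla_pF\cdot\nabla_qH-\nabla_qF\cdot\nabla_pH.$$
All statements on local groupoids are understood near the zero section.

Let $B$ be a Poisson structure on $U$. The following construction is that of \cite{Kar,KM};
see also \cite[Sections 1 and 4]{D}. For $x\in U$ and small $p$, solve
\begin{equation}\label{ode}
\dot X^i=B^{ij}(X)p_j,\qquad X(0)=x,
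\end{equation}
and put $Q(p,x)=\int_0^1X(\tau)\,d\tau$. Since $Q(0,x)=x$, the map $(p,x)\mapsto(p,Q(p,x))$ is a
diffeomorphism near the zero section. The {\bf source} and {\bf target} are defined by
$s'(p,Q(p,x))=x$ and $t'(p,q)=s'(-p,q)$. This pair is Karasev's {\bf symmetric solution}.
The curve $X(1-\tau)$ solves the equation with $-p$ and has the same mean as $X$, so
\begin{equation}\label{sym}
s'(p,Q(p,x))=X(0),\qquad t'(p,Q(p,x))=X(1).
\end{equation}

The {\bf units} are the points $(0,x)$. Given $g$, choose a small time-dependent function
$f_\tau$ on $U$ such that the time-one map $\Psi$ of the Hamiltonian $f_\tau\circ t'$ sends
$(0,s'(g))$ to $g$. The {\bf product} is
\begin{equation}\label{mult}
g\cdot h=\Psi(h)\qquad\text{when } s'(g)=t'(h),
\end{equation}
and the {\bf inverse} of $g$ is the element $h$ with $g\cdot h=(0,t'(g))$. These maps do not
depend on the choice of $f_\tau$, and with $\omega$ they form the {\bf Karasev--Maslov groupoid}
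of $B$.

\section{Generating functions and their structure maps}\label{GF}

Let $S(p_1,p_2,x)$ be smooth near $\{0\}\times\{0\}\times U$. We abbreviate its gradients in the
first two arguments to $\nabla_1S$ and $\nabla_2S$.

\begin{Definition}[\cite{CDF,D}]
We call $S$ a generating function if $S(p,0,x)=S(0,p,x)=px$, $S(p,-p,x)=0$, and the SGA equation
\begin{equation}\label{SGA}
S(p_1,p_2,\bar x)+S(\bar p,p_3,x)-\bar p\bar x
=S(p_2,p_3,\tilde x)+S(p_1,\tilde p,x)-\tilde p\tilde x
\end{equation}
holds for small $p_1,p_2,p_3$. Here $(\bar p,\bar x)$ and $(\tilde p,\tilde x)$ are the solutions
near $(0,x)$ of
\begin{equation}\label{aux}
\begin{aligned}
\bar x&=\nabla_1S(\bar p,p_3,x),&\qquad\bar p&=\nabla_xS(p_1,p_2,\bar x),\\
\tilde x&=\nabla_2S(p_1,\tilde p,x),&\tilde p&=\nabla_xS(p_2,p_3,\tilde x).
\end{aligned}
\end{equation}
\end{Definition}

At $p_1=p_2=p_3=0$, the right-hand sides of \eqref{aux} are identically $x$ and $0$. The implicit
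function theorem therefore gives a unique solution.

The structure maps induced by $S$ are the unit $x\mapsto(0,x)$, the inverse
$(p,q)\mapsto(-p,q)$, the maps $s,t$ defined as in \eqref{st}, and the product whose graph $L$
consists of the triples
$$g_1=(p_1,\nabla_1S),\qquad g_2=(p_2,\nabla_2S),\qquad g_3=(\nabla_xS,x),$$
with all gradients taken at $(p_1,p_2,x)$. As the graph of $dS$, the submanifold $L$ has
dimension $3d$ and is Lagrangian for $(-\omega)\oplus(-\omega)\oplus\omega$. We put
$$B^{ij}(x)=\Big(\frac{\partial^2S}{\partial p_{1i}\partial p_{2j}}
-\frac{\partial^2S}{\partial p_{1j}\partial p_{2i}}\Big)(0,0,x).$$
The next Lemma is standard, and its proof follows \cite[Section 2]{CDF}.

\begin{Lemma}\label{Lie}
On $L$ we have $t(g_1)=t(g_3)$ and $s(g_2)=s(g_3)$. Moreover,
$$\{s^i,t^j\}=0,\qquad\{t^i,t^j\}=B^{ij}(t).$$
\end{Lemma}

\begin{proof}
By \eqref{aux}, both sides of \eqref{SGA} are stationary in the auxiliary variables.
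Differentiating \eqref{SGA} in $p_1$ and in $p_3$ therefore gives
$$\nabla_1S(p_1,p_2,\bar x)=\nabla_1S(p_1,\tilde p,x),\qquad
\nabla_2S(\bar p,p_3,x)=\nabla_2S(p_2,p_3,\tilde x).$$
For $p_1=0$ we have $\bar p=p_2$ and $\tilde x=x$, and the first equation is $t(g_1)=t(g_3)$ at
$(p_2,p_3,x)$. For $p_3=0$ we have $\bar x=x$ and $\tilde p=p_2$, and the second is
$s(g_3)=s(g_2)$ at $(p_1,p_2,x)$.

Now differentiate $s(g_2)=s(g_3)$ and $t(g_1)=t(g_3)$ in $p_{1j}$ at $(p_1,p_2,x)=(0,p,q)$.
At this point $g_1=(0,t(p,q))$ and $g_2=g_3=(p,q)$, and we find
\begin{align*}
\nabla_qs^i\cdot\nabla_pt^j&=\nabla_ps^i\cdot\nabla_qt^j,\\
\frac{\partial^2S}{\partial p_{1i}\partial p_{2j}}(0,0,t)
+\frac{\partial^2S}{\partial p_{1i}\partial p_{1j}}(0,p,q)&=\nabla_pt^i\cdot\nabla_qt^j.
\end{align*}
The first line is $\{s^i,t^j\}=0$. Antisymmetrizing the second in $i,j$ gives the other bracket.
\end{proof}

\section{Convergence of the universal generating function}\label{Univ}

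We recall the terms of \eqref{series} from \cite{Kon,CDF}. A Kontsevich graph has aerial vertices
$1,\dots,n$ and ground vertices $\bar1,\bar2$. Each aerial vertex $v$ emits an ordered pair of
edges, with distinct ends $\gamma^1(v),\gamma^2(v)\neq v$. The graph belongs to $T_{n,2}$ if the
edges between aerial vertices, with orientations forgotten, form a tree on $\{1,\dots,n\}$.
In that case $n-1$ edges end at aerial vertices and $n+1$ end at ground vertices. Let $k_v$ be
the number of edges ending at the aerial vertex $v$.

The {\bf symbol} $\hat B_\Gamma$ is a sum of products, one for each labelling of the edges by
coordinate indices. An aerial vertex contributes the factor $\partial^\beta\alpha^{ij}(x)$, where
$i,j$ label its outgoing edges and $\beta$ records the labels of its incoming edges. An edge
labelled $j$ contributes $p_{1j}$ if it ends at $\bar1$, and $p_{2j}$ if it ends at $\bar2$.

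The {\bf weight} is an integral over distinct points $z_1,\dots,z_n$ of the upper half-plane
$\HH$,
$$W_\Gamma=\frac1{(2\pi)^{2n}}\int\bigwedge_{v=1}^n
d\phi(z_v,z_{\gamma^1(v)})\wedge d\phi(z_v,z_{\gamma^2(v)}),$$
where $z_{\bar1}=0$, $z_{\bar2}=1$ and
\begin{equation}\label{angle}
\phi(z,a)=\arg\frac{a-z}{a-\bar z}=\arg(z-a)+\arg(z-\bar a)\pmod{2\pi}.
\end{equation}
The coefficient of $\epsilon$ in \eqref{series} is $\alpha^{ij}p_{1i}p_{2j}$, and that of
$\epsilon^n$ has degree $n+1$ in $(p_1,p_2)$. Hence $B=2\epsilon\alpha$ for $S=S_\epsilon$.

We use the existence part of \cite[Theorem 1]{CDF}: \emph{for any Poisson structure $\alpha$,
the series \eqref{series} satisfies \eqref{SGA} as a formal power series in $\epsilon$.}
This result is stated there on $\R^d$. It is local in $x$, and we apply it on $U$, as do
\cite{D,Cab}.

\begin{Proposition}\label{convergence}
Under the hypotheses of Theorem \ref{main}, if $\|p_1\|,\|p_2\|\leq\rho$, then
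\begin{equation}\label{bound}
\frac1{n!}\sum_{\Gamma\in T_{n,2}}\big|W_\Gamma\hat B_\Gamma(p_1,p_2,x)\big|
\leq\frac\rho{M(x)}\big(16M(x)^2\rho\big)^n.
\end{equation}
Thus \eqref{series} converges absolutely when $16|\epsilon|M(x)^2\rho<1$. For $\epsilon\in[0,1)$
its sum is a generating function, and
\begin{equation}\label{parallel}
S_\epsilon(\lambda p,\mu p,x)=(\lambda+\mu)px\qquad\text{for scalars }\lambda,\mu.
\end{equation}
\end{Proposition}

\subsection*{Proof of Proposition \ref{convergence}}
A tree has no oriented cycle. So, for a given $\Gamma$, we may renumber the aerial vertices in
such a way that every edge from $v$ ends at a ground vertex or at some $u<v$. We need two Lemmas.

\begin{Lemma}\label{weight}
Every $\Gamma\in T_{n,2}$ satisfies $|W_\Gamma|\leq2^{-n}$.
\end{Lemma}

\begin{proof}
For $a\neq b$ in $\C$, put $\eta_{a,b}=d\arg(z-a)\wedge d\arg(z-b)$. On either side of the line
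$ab$, the angles $\theta_1,\theta_2$ of the triangle $abz$ at $a$ and $b$ are coordinates for $z$.
They range over $\{\theta_1,\theta_2>0,\ \theta_1+\theta_2<\pi\}$, and
$\eta_{a,b}=\pm d\theta_1\wedge d\theta_2$. Hence $\int_\C|\eta_{a,b}|=\pi^2$.

Now let $a\neq b$ lie in $\HH\cup\R$, so that also $a\neq\bar b$. By \eqref{angle} and the
reflection $z\mapsto\bar z$,
\begin{align*}
\int_\HH|d_z\phi(z,a)\wedge d_z\phi(z,b)|
&\leq\int_\HH\big(|\eta_{a,b}|+|\eta_{\bar a,\bar b}|+|\eta_{a,\bar b}|+|\eta_{\bar a,b}|\big)\\
&=\int_\C|\eta_{a,b}|+\int_\C|\eta_{a,\bar b}|=2\pi^2.
\end{align*}
With our numbering, the two angles at $v$ depend only on $z_1,\dots,z_v$. The Jacobian matrix of
the $2n$ angles is thus block triangular, and the absolute value of the integrand of $W_\Gamma$
is a product of $n$ densities of the kind just estimated. Integrating over $z_n$, then over
$z_{n-1}$, and so on, gives $|W_\Gamma|\leq(2\pi^2)^n/(2\pi)^{2n}=2^{-n}$.
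\end{proof}

\begin{Lemma}\label{count}
$\displaystyle\sum_{\Gamma\in T_{n,2}}k_1!\cdots k_n!\leq32^n\,n!$.
\end{Lemma}

\begin{proof}
There are $\binom{2n}{n+1}2^{n+1}\leq2\cdot8^n$ ways to choose which of the $2n$ edges go to the
ground and where they end. There are $\binom{2n-2}{n-1}\leq4^{n-1}$ sequences $(k_v)$ with sum
$n-1$. For each sequence, the ends of the remaining edges can be assigned in
$(n-1)!/(k_1!\cdots k_n!)$ ways. Every tree arises from these choices, so the sum is at most
$2\cdot8^n4^{n-1}(n-1)!$.
\end{proof}

We now estimate the symbol. By \eqref{hyp}, the vertex $v$ contributes at most $k_v!M^{k_v+1}$.
Summing over the label of an edge costs a factor $d$ if its end is aerial, and at most $\rho/d$
otherwise. As $d^{n-1}(\rho/d)^{n+1}\leq\rho^{n+1}$, we get
\begin{equation}\label{symbol}
|\hat B_\Gamma(p_1,p_2,x)|\leq k_1!\cdots k_n!\,M^{2n-1}\rho^{n+1}.
\end{equation}
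Together with the two Lemmas, this proves \eqref{bound}.

The edges of the first vertex in our numbering end at $\bar1$ and $\bar2$. They produce a factor
$\pm\sum_{i,j}\partial^\beta\alpha^{ij}p_{1i}p_{2j}$, which vanishes when $p_1$ and $p_2$ are
proportional. This proves \eqref{parallel}.

It remains to check \eqref{SGA}. On a complex neighborhood of any point of $U$, Cauchy's
inequalities give \eqref{hyp} with a constant $M$, and the proof of \eqref{bound} applies to
complex arguments. So $S_\epsilon$ is holomorphic in all its variables there, for $|\epsilon|<2$
and small $p_1,p_2$. By the implicit function theorem, the solutions of \eqref{aux} are analytic
in $\epsilon\in[0,1]$ for small $p_1,p_2,p_3$, and hence so are both sides of \eqref{SGA}. Their
Taylor series at $\epsilon=0$ agree by the theorem of \cite{CDF}, so they are equal.\qed

\begin{Remark}\label{norms}
Take any norm on $\R^d$, and the dual norm on covectors. Suppose that $D^k\alpha(x)$, as a
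multilinear form in $k$ vectors and two covectors, has norm at most $k!M(x)^{k+1}$ for all $k$.
Each edge pairs a vector with a covector, so contracting the tree one leaf at a time gives
\eqref{symbol} again. The Theorem therefore holds in this setting, with the same radius.
\end{Remark}

\section{Comparison with the symmetric solution}\label{Comp}

Fix $\epsilon$, and let $S=S_\epsilon$ and $B=2\epsilon\alpha$. Differentiating \eqref{parallel}
in $\lambda$ at $(\lambda,\mu)=(0,1)$ gives the identity on which the comparison rests:
\begin{equation}\label{radial}
p_jt^j(p,q)=p_jq^j.
\end{equation}

\begin{Proposition}\label{endpoints}
If $X$ solves \eqref{ode}, then $s(p,Q(p,x))=X(0)$ and $t(p,Q(p,x))=X(1)$. Hence $s=s'$ and
$t=t'$.
\end{Proposition}

\begin{proof}
Write $\xi$ for the fixed covector in \eqref{ode}, and put $H=\xi_jt^j$. The derivatives of
\eqref{radial} in $q$ and in $p$ are $p_j\nabla_qt^j=p$ and $p_j\nabla_pt^j=q-t$. At the points
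$(\tau\xi,q)$ they give
\begin{equation}\label{key}
\nabla_qH=\xi,\qquad\tau\nabla_pH=q-t,
\end{equation}
where the first equation extends to $\tau=0$ by continuity.

Let $q(\tau)$ solve $\dot q=-\nabla_pH(\tau\xi,q)$ with $q(0)=x$; it exists on $[0,1]$ for small
$\xi$. By the first equation in \eqref{key}, the curve $(\tau\xi,q(\tau))$ is the trajectory of
$H$ starting at $(0,x)$. Along it, Lemma \ref{Lie} gives $\dot s=0$ and $\dot t=B(t)\xi$, so that
$s=x$ and $t=X(\tau)$. The second equation in \eqref{key} now reads
$$\frac d{d\tau}\big(\tau q(\tau)\big)=X(\tau).$$
Thus $q(1)=Q(\xi,x)$, and the values of $s$ and $t$ at $(\xi,q(1))$ are as claimed. They agree
with \eqref{sym}.
\end{proof}

That the source determines the rest of a local symplectic groupoid is classical \cite{CDW,Kar}.
In our situation it can be checked directly.

\begin{Proposition}\label{product}
The product and the inverse induced by $S$ are those of the Karasev--Maslov groupoid. Moreover,
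$$q=\nabla_1S(p,-p,t(p,q))=\nabla_2S(-p,p,s(p,q)).$$
\end{Proposition}

\begin{proof}
Let $g,h,f_\tau,\Psi$ be as in \eqref{mult}. By Lemma \ref{Lie}, the function
$f_\tau(t(g_3))-f_\tau(t(g_1))$ vanishes on the Lagrangian submanifold $L$, so its Hamiltonian
flow preserves $L$. Since $t=t'$, its time-one map is $\Psi\times\mathrm{id}\times\Psi$. Taking
$p_1=0$ shows that $L$ contains $((0,t(h)),h,h)$. Hence $L$ contains the image
$(g,h,g\cdot h)$ of this point. The graph of the Karasev--Maslov product is therefore contained
in $L$. Both are submanifolds of dimension $3d$ containing the triples $((0,x),(0,x),(0,x))$, so
they coincide near these triples.

Differentiating $S(p,-p,y)=0$ shows that $\nabla_xS=0$ at $(p,-p,y)$, and that $\nabla_1S$ and
$\nabla_2S$ have a common value $q$ there. Thus
$$(p,q)\cdot(-p,q)=(0,y),$$
and Lemma \ref{Lie} gives $y=t(p,q)=s(-p,q)$. Every $(p,q)$ near the zero section is obtained in
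this way, because $q=y$ when $p=0$. This identifies the inverse and proves the first formula.
The second follows on replacing $p$ by $-p$.
\end{proof}

Theorem \ref{main} is proved. The following Example, which is not part of the proof, shows why
the dimension enters the norm.

\begin{Example}\label{dimension}
Let $d=m+1$, with coordinates $x^0,\dots,x^m$, and put $\sigma=x^1+\dots+x^m$. Define
$\alpha^{j0}=-\alpha^{0j}=\sigma$ for $j\geq1$, and let the other entries vanish. This is the
wedge product of two commuting vector fields, hence a Poisson structure. It satisfies
\eqref{hyp} without the factorial for $M=\max(1,|\sigma|)$. Take $p_1=r\,dx^0$ and
$p_2=(r/m)\,d\sigma$, whose $\ell^1$, $\ell^2$ and $\ell^\infty$ norms are at most $r$.

In a nonzero term of $\hat B_\Gamma$, each aerial vertex emits an edge labelled $0$, and this
edge must end at $\bar1$. Only one edge can then end at $\bar2$, so
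$S_\epsilon=p_1x+p_2\,s(p_1,x)$. For $p=p_1$, equation \eqref{ode} gives $\dot\sigma=u\sigma$
with $u=2\epsilon rm$. By Proposition \ref{endpoints}, the series \eqref{series} is therefore
the Taylor series of
$$rx^0+\frac{r\sigma(x)}m\,\frac u{e^u-1}.$$
At a point with $\sigma(x)=1$ we have $M=1$, and the series diverges for $u>2\pi$, that is, for
$\epsilon r>\pi/m$. The radius in these norms can thus be no better than $O(1/d)$. In
particular, if $m\geq547>64e\pi$, the series diverges for $r=1/(64e)$ and $\epsilon$ close to $1$.
\end{Example}

\end{document}
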